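\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Frm}{\mathrm{F}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\smin}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[The Torelli theorem for function fields]{A short proof of the Torelli theorem for higher-dimensional function fields}
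\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Topaz's Torelli theorem for function fields, with coefficients in any subring of $\Qbb$.
  The field isomorphism is defined by an explicit formula in logarithmic forms, and is verified by linear algebra.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The prototype for recovering a variety from its cohomology is \emph{Torelli's theorem}:

\begin{theorem*}
  Two compact Riemann surfaces are isomorphic as soon as their first integral cohomology groups are isomorphic as polarized Hodge structures.
\end{theorem*}

Topaz~\cite{Top} found a \emph{birational} counterpart in dimension at least two.
It replaces the curve by the generic point of a variety, and the polarization by the set of pairs of classes with zero cup-product.
It also allows \emph{rational} coefficients, which is the hardest case of his proof.
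The purpose of this paper is to prove his theorem by a direct argument, which is the same for all coefficient rings.

\subsection{Main result}\label{subsection:main-result}

Fix a subring $\Lambda \subset \Qbb$.
Let $K|k$ be a function field, that is, a finitely generated field extension, with $k$ algebraically closed, and let $\sigma : k \hookrightarrow \Cbb$ be an embedding.
A $k$-variety $U$ has a base change $U_{\Cbb}$ along $\sigma$, with associated analytic space $U^{\an}$.
We denote by $\HH^{i}(U,\Lambda)$ the singular cohomology of $U^{\an}$ with Deligne's mixed Hodge structure.
Its Tate twist $\HH^{i}(U,\Lambda(j))$ is the same module with shifted filtrations.
The \emph{generic cohomology} of $K|k$ is the direct limit
\[ \HH^{i}(K|k,\Lambda(j)) := \varinjlim_{U} \HH^{i}(U,\Lambda(j)) \]
over the nonempty open subsets $U$ of any integral $k$-variety with function field $K$.
The filtrations and the cup-product pass to the limit.
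Let $\Rcal(K|k,\Lambda)$ be the set of pairs $(\alpha,\beta)$ of classes in $\HH^{1}(K|k,\Lambda(1))$ such that $\alpha \cup \beta = 0$ in $\HH^{2}(K|k,\Lambda(2))$.

\begin{maintheorem}[Topaz]\label{maintheorem}
  If $\trdeg(K|k) \geq 2$, then the mixed Hodge structure $\HH^{1}(K|k,\Lambda(1))$ and the relation $\Rcal(K|k,\Lambda)$ on it determine the extension $K|k$ up to isomorphism.
\end{maintheorem}

The precise statement is Theorem~\ref{theorem:main} below, which is~\cite[Theorem~6.1]{Top}.

\subsection{Comments on the proof}

The argument has two parts.
\begin{enumerate}
  \item The Hodge classes in $\HH^{1}(K|k,\Lambda(1))$ are the $\Lambda$-linear combinations of the forms $\dlog f = df/f$, and two of them have zero cup-product exactly when they have zero wedge product.
        This reduction is due to Topaz~\cite[Lemmas~3.2 and~6.2]{Top}, who states it for Kummer classes and proves it with residues and Picard $1$-motives.
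        We obtain it from Deligne's theorem on logarithmic forms and the classical device of exponentiating an integral of the third kind.
  \item An isomorphism of the data for $K|k$ and $L|l$ therefore sends each $\dlog f$ to a form $\lambda(f) \in \Omega^{1}_{L|l}$.
        For $x \in K \smin k$ the forms $\lambda(x)$ and $\lambda(1-x)$ are proportional over $L$, so we can put
        \begin{equation}\label{equation:formula}
          \Gamma(x) := \frac{\lambda(1-x)}{\lambda(1-x) - \lambda(x)} \in L.
        \end{equation}
        We check that $\Gamma$ extends to a field isomorphism.
        The identity $\Gamma(1-x) = 1-\Gamma(x)$ is visible in the formula, and the identity $\Gamma(x/y) = \Gamma(x)/\Gamma(y)$ is the theorem of Menelaus for the triangle with vertices $0$, $\lambda(x)$, $\lambda(y)$.
\end{enumerate}

The main simplification is in the second part.
At this stage, the proof in~\cite{Top} recovers the divisorial valuations by the local theory of birational anabelian geometry, detects the rational subfields in cohomology, and synchronizes them by a Bertini argument to find the lattice $K^{\times}/k^{\times}$.
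It then recovers the projective lines in this lattice and applies the fundamental theorem of projective geometry.
None of these steps is needed here.

The closest earlier work is that of Bogomolov--Tschinkel~\cite{BT09} and Cadoret--Pirutka~\cite{CP}, who reconstruct $K$ from $K^{\times}/k^{\times}$ and algebraic dependence; this covers the second part when $\Lambda = \Zbb$.
A recent preprint of OpenAI~\cite{OAI} adapts their method to Milnor K-theory modulo the characteristic.
The method is to solve a functional equation which describes the images of projective lines up to an exponent, to show that one exponent works for all lines, and then to apply the fundamental theorem.
The use of differential forms to solve this equation is due to Rovinsky~\cite[Proposition~9]{BT12}.
Our Lemma~\ref{lemma:menelaus} uses the same configuration of lines as these papers, and its comparison of coefficients is in substance the first step of Rovinsky's calculation.
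What we add is that, with the definition~\eqref{equation:formula}, this step already expresses the multiplicativity of the required map.
There is then no differential equation to solve and no exponent to normalize.

Geometrically, we take the target to be the affine space $\Omega^{1}_{L|l}$ over $L$, rather than the projective space $L^{\times}/l^{\times}$ over $l$.
The map $\lambda$ sends lines into lines from the outset, and rescaling it does not change $\Gamma$.
In this sense Proposition~\ref{proposition:key} is a multiplicative relative of the fundamental theorem for non-surjective maps of Faure--Fr\"olicher~\cite{FF}.
We do not invoke that theorem, but our use of an auxiliary element in degenerate cases is familiar from proofs of such results.

\section{Cohomology}\label{section:cohomology}

In this section $K|k$, $\sigma$ and $\Lambda$ are as in \S\ref{subsection:main-result}, with no condition on $\trdeg(K|k)$.

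\subsection{Logarithmic forms}\label{subsection:forms}

As $k$ has characteristic zero, elements of $K$ are algebraically independent over $k$ if and only if their differentials are $K$-linearly independent in $\Omega^{1}_{K|k}$.
In particular, the homomorphism $\dlog : K^{\times} \to \Omega^{1}_{K|k}$ has kernel $k^{\times}$.
Let
\[ \Vscr(K|k) \subset \Omega^{1}_{K|k} \]
be the $\Lambda$-submodule generated by its image.
Since $\Lambda$ is a localization of $\Zbb$, every element of $\Vscr(K|k)$ can be written as $n^{-1} \dlog f$ with $f \in K^{\times}$ and $n \in \Zbb \cap \Lambda^{\times}$.

Generic cohomology can be computed using only smooth affine $U$, and we shall do so.
By Hironaka~\cite{Hir}, such a $U$ is the complement of a simple normal crossings divisor $D$ in a smooth projective integral $k$-variety $X$.
Our only input from Hodge theory is the following, for $p = 1,2$.

\begin{fact}[{Deligne~\cite[3.2.13(ii), 3.2.14]{Del}}]\label{fact:deligne}
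  For $U = X \smin D$ as above, the global sections of $\Omega^{p}_{X_{\Cbb}}(\log D_{\Cbb})$ are closed, and taking de Rham classes gives an isomorphism
  \[ \HH^{0}(X_{\Cbb},\Omega^{p}_{X_{\Cbb}}(\log D_{\Cbb})) \xrightarrow{\ \cong\ } \Frm^{p}\HH^{p}(U,\Cbb). \]
\end{fact}

If $f,g \in \Ocal^{\times}(U)$, then $\dlog f$ and $\dlog f \wedge \dlog g$ define such sections.
Note also that a nonzero form on $U$ remains nonzero on $U_{\Cbb}$.

\subsection{Hodge classes}

Call an element of $\HH^{1}(K|k,\Lambda(1))$ a \emph{Hodge class} if its complexification lies in $\Frm^{0}$.
Equivalently, it is represented on some $U$ by an element of $\HH^{1}(U,\Lambda) \cap \Frm^{1}\HH^{1}(U,\Cbb)$.
Here we identify $\HH^{1}(U,\Lambda) = \Hom(\HH_{1}(U^{\an},\Zbb),\Lambda)$ with the set of complex classes whose periods lie in $\Lambda$.

Let $\omega = n^{-1}\dlog f \in \Vscr(K|k)$.
On any $U$ where $f$ is a unit, the periods of $\omega/2\pi i$ lie in $n^{-1}\Zbb \subset \Lambda$.
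Sending $\omega$ to the class of $\omega/2\pi i$ thus defines a $\Lambda$-linear map
\[ \kappa_{K} : \Vscr(K|k) \to \HH^{1}(K|k,\Lambda(1)). \]

\begin{lemma}\label{lemma:hodge}
  The map $\kappa_{K}$ is injective, and its image is the module of Hodge classes.
\end{lemma}
\begin{proof}
  By Fact~\ref{fact:deligne}, a nonzero $\omega \in \Vscr(K|k)$ defines a nonzero class in $\Frm^{1}\HH^{1}(U,\Cbb)$ for every sufficiently small $U$.
  So $\kappa_{K}$ is injective and its values are Hodge classes.

  Conversely, let $\alpha \in \HH^{1}(U,\Lambda) \cap \Frm^{1}\HH^{1}(U,\Cbb)$, with $U = X \smin D$ as above.
  The group $\HH_{1}(U^{\an},\Zbb)$ is finitely generated, so after multiplying by a unit of $\Lambda$ we may assume that $\alpha$ has integral periods.
  By Fact~\ref{fact:deligne}, the class $2\pi i\,\alpha$ is represented by a closed logarithmic $1$-form $\omega$ on $X_{\Cbb}$.
  Its periods lie in $2\pi i\,\Zbb$, so $g := \exp \int \omega$ is a single-valued, nowhere vanishing holomorphic function on $U^{\an}$ with $\dlog g = \omega$.

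  We claim that $g$ is meromorphic on $X^{\an}$.
  On a coordinate polydisc where $D$ is given by $z_{1} \cdots z_{r} = 0$, write $\omega = \omega_{0} + \sum_{j \leq r} a_{j}\,dz_{j}/z_{j}$ with $\omega_{0}$ and the $a_{j}$ holomorphic.
  Integrating over small circles around $z_{j} = 0$ shows that $a_{j}$ takes integer values on a dense subset of this hyperplane, so it restricts there to a constant $m_{j} \in \Zbb$.
  The form $\omega - \sum_{j} m_{j}\,dz_{j}/z_{j}$ is then holomorphic and closed, hence equal to $dh$ with $h$ holomorphic.
  Thus $g$ is a constant multiple of $e^{h} \prod_{j} z_{j}^{m_{j}}$, which proves the claim.

  Meromorphic functions on a projective variety are rational~\cite{Ser}, so $g$ is a rational function on $X_{\Cbb}$ with divisor supported on $D_{\Cbb}$.
  Since $k$ is algebraically closed, the components of $D$ remain integral over $\Cbb$, and this divisor is $E_{\Cbb}$ for a divisor $E$ on $X$.
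  By flat base change,
  \[ \HH^{0}(X,\Ocal(-E)) \otimes_{k} \Cbb = \HH^{0}(X_{\Cbb},\Ocal(-E_{\Cbb})) = \Cbb \cdot g. \]
  Hence some $f \in K^{\times}$ is a constant multiple of $g$, and $\alpha = \kappa_{K}(\dlog f)$.
\end{proof}

\subsection{Algebraic dependence}

\begin{lemma}\label{lemma:cup}
  For $\omega,\eta \in \Vscr(K|k)$, we have $\kappa_{K}(\omega) \cup \kappa_{K}(\eta) = 0$ in $\HH^{2}(K|k,\Lambda(2))$ if and only if $\omega \wedge \eta = 0$ in $\Omega^{2}_{K|k}$.
\end{lemma}
\begin{proof}
  After scaling by units of $\Lambda$, we have $\omega = \dlog f$ and $\eta = \dlog g$, and we may assume that $f,g \notin k$.
  If the cup-product vanishes, it does so on some $U$ where $f$ and $g$ are units.
  The logarithmic form $\omega \wedge \eta$ then has zero class in $\HH^{2}(U,\Cbb)$, so it is zero by Fact~\ref{fact:deligne}.

  If $\omega \wedge \eta = 0$, then $f$ and $g$ are algebraically dependent over $k$.
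  So $k(f,g)$ is the function field of a smooth affine curve $C$ on which $f$ and $g$ are units.
  For small $U$, both classes are pulled back from $\HH^{1}(C,\Lambda)$ along a morphism $U \to C$.
  Their product vanishes because $\HH^{2}(C,\Lambda) = 0$, the surface $C^{\an}$ being connected and non-compact.
\end{proof}

\section{An anabelian result}\label{section:anabelian}

This section is purely algebraic; observe that the definition of $\Vscr(K|k)$ does not involve $\sigma$.
Given a field homomorphism $\Gamma$, we call a map $\Phi$ of vector spaces \emph{$\Gamma$-semilinear} if it is additive and $\Phi(f \omega) = \Gamma(f)\Phi(\omega)$ for all scalars $f$ and vectors $\omega$.

\begin{theorem}\label{theorem:anabelian}
  Let $K|k$ and $L|l$ be function fields over algebraically closed fields of characteristic zero, with $\trdeg(K|k) \geq 2$.
  Let $\phi : \Vscr(K|k) \cong \Vscr(L|l)$ be an isomorphism of $\Lambda$-modules such that, for all $\omega,\eta \in \Vscr(K|k)$,
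  \begin{equation}\label{equation:compatible}
    \omega \wedge \eta = 0 \iff \phi(\omega) \wedge \phi(\eta) = 0.
  \end{equation}
  Then there is a field isomorphism $\Gamma : K \cong L$ with $\Gamma(k) = l$ such that $\phi$ extends to a $\Gamma$-semilinear map $\Phi : \Omega^{1}_{K|k} \to \Omega^{1}_{L|l}$.
\end{theorem}

We will deduce this from a characterization of logarithmic derivatives which holds for arbitrary fields.

\begin{proposition}\label{proposition:key}
  Let $K|k$ be a field extension, $W$ a vector space over a field $L$, and $\lambda : K^{\times} \to W$ a group homomorphism.
  Suppose that:
  \begin{enumerate}
    \item[(a)] The kernel of $\lambda$ is $k^{\times}$.
    \item[(b)] For all $x \in K \smin k$, the vectors $\lambda(x)$ and $\lambda(1-x)$ are linearly dependent.
    \item[(c)] The image of $\lambda$ spans a subspace of dimension at least two.
  \end{enumerate}
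  Then there are a field homomorphism $\Gamma : K \to L$ and a $\Gamma$-semilinear map $\Phi : \Omega^{1}_{K|k} \to W$ such that $\Phi(\dlog f) = \lambda(f)$ for all $f \in K^{\times}$.
\end{proposition}

The next three subsections prove the proposition.

\subsection{The formula}

Let $x \in K \smin k$.
None of $x$, $1-x$ and $x/(1-x)$ lies in $k$, so by (a) the vectors $\lambda(x)$ and $\lambda(1-x)$ are nonzero and distinct.
By (b) they are proportional.
Hence there is a unique $\Gamma(x) \in L$ with
\begin{equation}\label{equation:definition}
  \Gamma(x) \cdot \lambda(x) + (1-\Gamma(x)) \cdot \lambda(1-x) = 0,
\end{equation}
and $\Gamma(x) \neq 0,1$.
This is the element given by~\eqref{equation:formula}.
Exchanging $x$ and $1-x$ and using uniqueness, we get
\begin{equation}\label{equation:one-minus}
  \Gamma(x) + \Gamma(1-x) = 1.
\end{equation}
Now let $f,g \in K^{\times}$ with $f/g \notin k$.
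Since $\lambda(-1) = 0$, we have $\lambda(1-f/g) = \lambda(f-g) - \lambda(g)$.
So~\eqref{equation:definition} for $x = f/g$ can be rewritten as
\begin{equation}\label{equation:line}
  \lambda(f-g) = \frac{\Gamma(f/g) \cdot \lambda(f) - \lambda(g)}{\Gamma(f/g) - 1}.
\end{equation}
In particular, $\lambda(f-g)$ is a linear combination of $\lambda(f)$ and $\lambda(g)$ whose coefficients \emph{sum to one}.

\subsection{Multiplication}

\begin{lemma}\label{lemma:menelaus}
  Let $x,y \in K^{\times}$ be such that $\lambda(x)$ and $\lambda(y)$ are linearly independent.
  Then $\Gamma(x/y) = \Gamma(x)/\Gamma(y)$.
\end{lemma}
\begin{proof}
  None of $x$, $y$, $x/y$ lies in $k$.
  Put $A := \Gamma(x)$, $B := \Gamma(y)$ and $C := \Gamma(x/y)$.
  By~\eqref{equation:definition},
  \[ \lambda(x) = (1-A^{-1}) \cdot \lambda(x-1), \qquad \lambda(y) = (1-B^{-1}) \cdot \lambda(y-1). \]
  Thus $\lambda(x-1)$ and $\lambda(y-1)$ are linearly independent as well, and~\eqref{equation:line} for the pair $(x,y)$ reads
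  \[ \lambda(x-y) = \frac{C(1-A^{-1}) \cdot \lambda(x-1) - (1-B^{-1}) \cdot \lambda(y-1)}{C-1}. \]
  But $x-y = (x-1)-(y-1)$, so by~\eqref{equation:line} for the pair $(x-1,y-1)$ the two coefficients in this expression sum to one.
  That is, $C(1-A^{-1}) - (1-B^{-1}) = C-1$, which says that $C = A/B$.
\end{proof}

Next we define $\Gamma$ on $k$.
Let $a \in k^{\times}$ and $s,t \in K \smin k$.
If $\lambda(s)$ and $\lambda(t)$ are linearly independent, the lemma gives $\Gamma(as)/\Gamma(at) = \Gamma(s/t) = \Gamma(s)/\Gamma(t)$, and so
\[ \Gamma(as)/\Gamma(s) = \Gamma(at)/\Gamma(t). \]
If they are dependent, the same equality follows by comparing both $s$ and $t$ with an element $u$ such that $\lambda(u) \notin L \cdot \lambda(s)$, which exists by (c).
We define $\Gamma(a) \in L^{\times}$ to be this common value, and we put $\Gamma(0) := 0$.

\begin{lemma}\label{lemma:multiplicative}
  We have $\Gamma(1) = 1$ and $\Gamma(fg) = \Gamma(f)\Gamma(g)$ for all $f,g \in K$.
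\end{lemma}
\begin{proof}
  The first equality holds by definition, and for the second we may assume $f,g \neq 0$.
  For $h,t \in K^{\times}$ we have
  \begin{equation}\label{equation:generic}
    \Gamma(ht) = \Gamma(h)\Gamma(t) \quad \text{whenever } \lambda(t) \notin L \cdot \lambda(h).
  \end{equation}
  Indeed, this is the definition of $\Gamma(h)$ if $h \in k^{\times}$, and it is Lemma~\ref{lemma:menelaus} for the pair $(ht,t)$ otherwise.
  This settles the case where $\lambda(f)$ and $\lambda(g)$ are linearly independent.
  In the remaining case, (c) provides a $t$ such that $\lambda(t)$, and hence also $\lambda(gt)$, lies outside their span.
  Three applications of~\eqref{equation:generic} give
  \[ \Gamma(fg)\Gamma(t) = \Gamma(fgt) = \Gamma(f)\Gamma(gt) = \Gamma(f)\Gamma(g)\Gamma(t), \]
  and we cancel $\Gamma(t) \neq 0$.
\end{proof}

\subsection{Addition}

Define $\delta : K \to W$ by $\delta(f) := \Gamma(f) \cdot \lambda(f)$ for $f \neq 0$, and $\delta(0) := 0$.

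\begin{lemma}\label{lemma:additive}
  The map $T := (\Gamma,\delta) : K \to L \oplus W$ is additive.
\end{lemma}
\begin{proof}
  Let $f,g \in K$, which we may assume are nonzero.
  Suppose first that they are linearly independent over $k$.
  Put $h := f+g$ and $x := f/h$, so that $x \notin k$ and $1-x = g/h$.
  Multiplying~\eqref{equation:one-minus} and~\eqref{equation:definition} by $\Gamma(h)$ and using Lemma~\ref{lemma:multiplicative}, we find
  \[ \Gamma(f) + \Gamma(g) = \Gamma(h), \qquad \Gamma(f) \cdot (\lambda(f)-\lambda(h)) + \Gamma(g) \cdot (\lambda(g)-\lambda(h)) = 0. \]
  Together these say that $T(f) + T(g) = T(h)$.

  If instead $kf = kg$, choose $t \in K \smin kf$; this is possible because $K \neq k$ by (a) and (c).
  By the previous case,
  \[ T(f+g) + T(t) = T(f+g+t) = T(f) + T(g+t) = T(f) + T(g) + T(t), \]
  the first equality being trivial when $f+g = 0$.
\end{proof}

By Lemmas~\ref{lemma:multiplicative} and~\ref{lemma:additive}, $\Gamma$ is a field homomorphism, through which we view $W$ as a $K$-vector space.
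The map $\delta$ is additive, it vanishes on $k$, and
\[ \delta(fg) = \Gamma(f)\Gamma(g) \cdot (\lambda(f) + \lambda(g)) = \Gamma(f) \cdot \delta(g) + \Gamma(g) \cdot \delta(f) \]
for $f,g \in K^{\times}$.
So $\delta$ is a $k$-derivation, and it factors as $\Phi \circ d$ for a $\Gamma$-semilinear map $\Phi : \Omega^{1}_{K|k} \to W$.
Then $\Phi(\dlog f) = \Gamma(f)^{-1} \cdot \delta(f) = \lambda(f)$, and Proposition~\ref{proposition:key} is proved.

\subsection{Concluding the proof}

Let $\phi$ be as in Theorem~\ref{theorem:anabelian}, and consider
\[ \lambda := \phi \circ \dlog : K^{\times} \to \Omega^{1}_{L|l}, \qquad \lambda' := \phi^{-1} \circ \dlog : L^{\times} \to \Omega^{1}_{K|k}. \]
Both satisfy (a) because $\phi$ is bijective.
Both satisfy (b) by~\eqref{equation:compatible}, as $\dlog x \wedge \dlog(1-x) = 0$.
Since $\trdeg(K|k) \geq 2$, the module $\Vscr(K|k)$ contains two forms with nonzero wedge product, and by~\eqref{equation:compatible} so does $\Vscr(L|l)$.
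These modules are generated by the images of $\lambda'$ and $\lambda$ respectively, so both maps satisfy (c).

Proposition~\ref{proposition:key} gives field homomorphisms $\Gamma : K \to L$ and $\Gamma' : L \to K$, with corresponding semilinear maps $\Phi$ and $\Phi'$.
These maps are $\Qbb$-linear, so they extend $\phi$ and $\phi^{-1}$.
Hence $\Phi' \circ \Phi$ is semilinear for $\theta := \Gamma' \circ \Gamma$ and fixes $\Vscr(K|k)$ pointwise.
Apply it to the identity $x \cdot \dlog x = (x-1) \cdot \dlog(x-1)$, for $x \in K \smin k$, to obtain
\[ \frac{\theta(x)}{x}\,dx = \frac{\theta(x)-1}{x-1}\,dx. \]
As $dx \neq 0$, this forces $\theta(x) = x$.
The set $K \smin k$ generates the field $K$, so $\Gamma' \circ \Gamma$ is the identity.
Thus the field homomorphism $\Gamma'$ is surjective, hence an isomorphism, and $\Gamma$ is its inverse.

Finally, $k$ is the set of elements of $K$ that are $n$-th powers for all $n \geq 1$, since a nonconstant function has a nonzero divisor on a smooth projective model.
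The same description applies to $l \subset L$, so $\Gamma(k) = l$.
This proves Theorem~\ref{theorem:anabelian}.

\subsection{A complement}

The following statement is not needed for Theorem~\ref{maintheorem}.
As $\dlog$ identifies $(K^{\times}/k^{\times}) \otimes_{\Zbb} \Lambda$ with $\Vscr(K|k)$, it recovers~\cite[Theorem~5.1]{Top}, without the assumption made there that $\phi$ respects rational subfields.

\begin{proposition}\label{proposition:scalar}
  For $\phi$ as in Theorem~\ref{theorem:anabelian}, there is a unique pair consisting of a field isomorphism $\Gamma : K \cong L$ and a unit $\epsilon \in \Lambda^{\times}$ such that $\phi(\dlog f) = \epsilon \cdot \dlog \Gamma(f)$ for all $f \in K^{\times}$.
\end{proposition}
\begin{proof}
  Any such $\Gamma$ satisfies~\eqref{equation:definition} for $\lambda = \phi \circ \dlog$.
  This determines $\Gamma$, and then $\epsilon$.

  For existence, use the isomorphism of Theorem~\ref{theorem:anabelian} to identify $L|l$ with $K|k$.
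  Then $\Phi$ is $K$-linear and maps $\Vscr := \Vscr(K|k)$ onto itself.
  Let $x \in K \smin k$ and $\omega := \Phi(dx)$.
  The forms $\omega/x$ and $\omega/(x-1)$ lie in $\Vscr$, so they are closed, which means that
  \[ x \cdot d\omega = dx \wedge \omega = (x-1) \cdot d\omega. \]
  Hence $d\omega = 0$ and $\omega = \epsilon_{x} \cdot dx$ for some $\epsilon_{x} \in K$.
  If $dx \wedge dy \neq 0$, then additivity gives $\epsilon_{x} = \epsilon_{x+y} = \epsilon_{y}$.
  Comparing dependent elements with a third one, we see that $\epsilon := \epsilon_{x}$ does not depend on $x$, so $\Phi$ is multiplication by $\epsilon$.
  Now $d\epsilon \wedge dx = d\omega = 0$ for all $x$, and $\trdeg(K|k) \geq 2$, so $\epsilon \in k$.
  The residue along a prime divisor of a smooth model is $k$-linear and sends $\dlog f$ to the order of $f$, so it maps $\Vscr$ onto $\Lambda$.
  From $\epsilon \cdot \Vscr = \Vscr$ we get $\epsilon \cdot \Lambda = \Lambda$, that is, $\epsilon \in \Lambda^{\times}$.
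\end{proof}

\section{Proof of the main theorem}

Here is the precise form of Theorem~\ref{maintheorem}.

\begin{theorem}\label{theorem:main}
  Let $\Lambda \subset \Qbb$ be a subring, let $K|k$ and $L|l$ be function fields over algebraically closed fields with $\trdeg(K|k) \geq 2$, and fix an embedding $\sigma : k \hookrightarrow \Cbb$.
  The following are equivalent:
  \begin{enumerate}
    \item Some field isomorphism $K \cong L$ carries $k$ onto $l$.
    \item For some embedding $\tau : l \hookrightarrow \Cbb$, there is an isomorphism of mixed Hodge structures
          \[ \psi : \HH^{1}(K|k,\Lambda(1)) \cong \HH^{1}(L|l,\Lambda(1)), \]
          the two sides being formed using $\sigma$ and $\tau$, which carries $\Rcal(K|k,\Lambda)$ onto $\Rcal(L|l,\Lambda)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (1), let $\gamma : k \cong l$ be the restriction of the given isomorphism, and take $\tau := \sigma \circ \gamma^{-1}$.
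  Each $k$-variety with function field $K$ becomes an $l$-variety with function field $L$, with the same base change to $\Cbb$.
  This identifies the two generic cohomology rings together with their mixed Hodge structures, and (2) follows.

  Assume (2).
  Since $\psi$ and its inverse respect the Hodge filtration, $\psi$ restricts to a bijection between the Hodge classes on the two sides.
  By Lemma~\ref{lemma:hodge}, we obtain an isomorphism of $\Lambda$-modules
  \[ \phi := \kappa_{L}^{-1} \circ \psi \circ \kappa_{K} : \Vscr(K|k) \cong \Vscr(L|l). \]
  By Lemma~\ref{lemma:cup} and the assumption on $\Rcal$, it satisfies~\eqref{equation:compatible}.
  Theorem~\ref{theorem:anabelian} now gives (1).
\end{proof}

\end{document}
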